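\documentclass[journal,onecolumn,a4paper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite,url}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Risk}{\mathsf{Risk}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calH}{\mathcal H}
\newcommand{\high}{\mathrm{high}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{Poisson and Gaussian channels are equivalent\\ on the square-root scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

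\begin{abstract}
Send two input distributions on $[0,\infty)$ through the Poisson channel and through the Gaussian channel $x\mapsto\pm2\sqrt x+\mathcal N(0,1)$. We prove that if the outputs of either channel are within $\epsilon$ in total variation, then the outputs of the other are within $O(\epsilon\sqrt{\log(1/\epsilon)})$. The constant is absolute, the inputs are arbitrary, and the logarithmic factor is optimal in both directions. The earlier comparison of Teh and Polyanskiy, made on the linear scale, needs bounded inputs and loses a square root of $\epsilon$. For large inputs we show that the two channels give the same total variation and Hellinger distances up to a factor $1+o(1)$, down to superpolynomially small values. As an application, for every class of priors with a bounded moment, Poisson and Gaussian mixtures have the same minimax redundancy for $n$ samples, up to a factor $1+o(1)$ and an additive $\mathrm{polylog}(n)$.
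\end{abstract}

\section{Introduction}

We study two channels whose input is a number $x\ge0$. The channel $\Poi$ outputs a Poisson variable $Y$ of mean $x$. The channel $\G$ outputs
\[
W=\pm2\sqrt x+Z,
\]
where $Z\sim\mathcal N(0,1)$ and the sign is uniform and independent of $Z$. Observing $W$ is equivalent to observing $|2\sqrt x+Z|$. If the input has law $\pi$, the output laws are written $\Poi\circ\pi$ and $\G\circ\pi$. As $\pi$ varies, these run through all Poisson mixtures and all symmetric Gaussian location mixtures. Both channels blur the fine structure of $\pi$, and the question is whether they blur the same structure. We show that they do. For any two priors, the total variation distances at the two outputs agree up to the square root of a logarithm, however small they are.

This question was raised by Teh and Polyanskiy~\cite{TP23} for the Gaussian channel $x\mapsto x+\sigma Z$ and priors on a bounded interval. They proved that distance $\epsilon$ over the Poisson channel gives distance $\epsilon^{1/2+o(1)}$ over the Gaussian one, and they obtained $\epsilon^{1+o(1)}$ in the reverse direction. Lim and Han~\cite{LH24} later improved the resulting rate for smoothed optimal transport by a direct argument, again for bounded priors. On the linear scale some restriction on the priors is unavoidable: the point masses $\delta_x$ and $\delta_{x+1}$ become indistinguishable over $\Poi$ as $x\to\infty$, but not over $x+\sigma Z$. We therefore change the Gaussian channel, and we make no claim about the exponents for the pair studied in~\cite{TP23}.

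The map $x\mapsto2\sqrt x$ is the classical variance-stabilizing transformation~\cite{Ans48}, and it underlies the Le Cam equivalence of Poisson and Gaussian experiments~\cite{BCLZ04}. That theory gives an \emph{additive} approximation at high intensity. For inputs $x\ge\lambda$ the Le Cam distance is $O(\lambda^{-1/2})$~\cite{Oui21}. This says nothing about small inputs, or about mixtures closer than $\lambda^{-1/2}$, whereas estimation from $n$ samples involves distances as small as $n^{-1/2}$. Our comparisons are \emph{multiplicative}.

A second motivation comes from mixture estimation, where Poisson and Gaussian results are proved separately and then turn out to match. Under a $q$-th moment constraint the squared Hellinger rate for Gaussian mixtures is $n^{-q/(q+1)}$ up to logarithms~\cite{Zha09,KG22}. Under an $r$-th moment constraint the rate for Poisson mixtures is the same with $q=2r$~\cite{SW22}. The recent local bounds of~\cite{HMQ26} also come in pairs that match under the square root. We prove a general principle of this kind: an i.i.d.\ sample carries asymptotically the same information about the prior in both models, whatever is known about the prior beforehand.

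Our main tool is an exact identity. Up to normalization, the probabilities of $\Poi\circ\pi$ are the Hermite coefficients of the density of $\G\circ\pi$. This is a reading of the classical coherent-state expansion~\cite{Bar61}. It provides signed kernels that turn each channel into the other, and most of the work goes into bounding them. Signed kernels have been used for reductions between other models in~\cite{LBP24}.

\textbf{Notation.} The symbols $\lesssim$, $\gtrsim$, $\asymp$, $O(\cdot)$ hide absolute constants. The constants $c,C>0$ are absolute and may change from line to line, and $C_r$ may depend on $r$. Logarithms are natural. We write $\|\cdot\|_1$ for the total mass norm of a function, sequence or signed measure. The $\mathcal N(0,v)$ density is $\varphi_v$, and $\varphi=\varphi_1$. The Fourier transform is $\hat f(\xi)=\int e^{i\xi w}f(w)\,dw$.

\section{Main results}

Let $\calP(S)$ be the set of probability distributions on $S$, and let $\R_+=[0,\infty)$. We use $\TV(P,Q)=\frac12\|P-Q\|_1$, $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $\KL(P\|Q)=\int\log\frac{dP}{dQ}\,dP$. Throughout, $(\A,\B)$ stands for either of the ordered pairs $(\Poi,\G)$ and $(\G,\Poi)$. Every statement is thus a statement in both directions.

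\subsection{Equivalence of Poisson and Gaussian channels}

\begin{theorem}\label{thm:tv}
For all $\pi_1,\pi_2\in\calP(\R_+)$ and $0<\epsilon\le1$,
\[
\TV(\A\circ\pi_1,\A\circ\pi_2)\le\epsilon
\quad\implies\quad
\TV(\B\circ\pi_1,\B\circ\pi_2)\le C\epsilon\sqrt{\log(e/\epsilon)} .
\]
Conversely, for every sufficiently small $\epsilon>0$ there are $\pi_1,\pi_2\in\calP(\R_+)$ with
\[
\TV(\A\circ\pi_1,\A\circ\pi_2)=\epsilon
\quad\text{and}\quad
\TV(\B\circ\pi_1,\B\circ\pi_2)\ge c\,\epsilon\sqrt{\log(e/\epsilon)} .
\]
\end{theorem}

The same priors appear on both sides. So any bound in $\TV$ on covering numbers, on approximation by finite mixtures, or on the effect of moment matching passes from one model to the other, with $\epsilon$ replaced by $C\epsilon\sqrt{\log(e/\epsilon)}$.

\begin{remark}\label{rem:variance}
The noise level in $\G$ is the only one that works. Let $\G_v$ be the channel $x\mapsto\pm2\sqrt x+\sqrt v Z$. At the end of Section~\ref{sec:tv} we give pairs of priors at distance $\epsilon\to0$ over $\Poi$ and at distance $\epsilon^{v+o(1)}$ over $\G_v$. For $v\ne1$ the exponent $1$ therefore fails in one of the two directions.
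\end{remark}

At high intensity the ratio of the two distances tends to one, and the same is true in Hellinger distance.

\begin{theorem}\label{thm:high}
Let $\lambda\ge1$, $\pi_1,\pi_2\in\calP([\lambda,\infty))$ and $d\in\{\TV,H\}$. Then
\[
d(\B\circ\pi_1,\B\circ\pi_2)\le\bigl(1+C\lambda^{-1/14}\bigr)\,d(\A\circ\pi_1,\A\circ\pi_2)+C\exp\bigl(-c\lambda^{1/14}\bigr).
\]
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:high} one may replace $\G$ by $x\mapsto2\sqrt x+Z$, because this output is negative with probability at most $e^{-2\lambda}$. Unlike $\TV$, the Hellinger distances are not comparable on all of $\calP(\R_+)$. For $\delta_0$ and $(1-t)\delta_0+t\delta_1$ we have $H^2\asymp t$ over $\Poi$ and $H^2\lesssim t^2$ over $\G$.
\end{remark}

\subsection{Application to mixture estimation}

The discrepancy at low intensity costs only polylogarithmically many nats in a whole sample.

\begin{theorem}\label{thm:mi}
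Let $0<r\le1$, $M\ge1$, $n\ge2$ and $\ell=\log(nM)$. Let $\Theta$ be any random element of $\calP(\R_+)$ with $\E\int x^r\,\Theta(dx)\le M$. Given $\Theta$, let $A^n$ and $B^n$ be i.i.d.\ samples of size $n$ from $\A\circ\Theta$ and $\B\circ\Theta$. Then
\[
I(\Theta;B^n)\le\Bigl(1+\frac C\ell\Bigr)I(\Theta;A^n)+C_r\,\ell^{15}.
\]
\end{theorem}

We have not tried to optimize the exponents $14$ and $15$ in Theorems~\ref{thm:high} and~\ref{thm:mi}.

For a class $\Pi$ of priors, define the minimax redundancy and the minimax risk of density estimation by
\[
\Red_n(\Pi,\A)=\inf_{Q}\sup_{\pi\in\Pi}\KL\bigl((\A\circ\pi)^{\otimes n}\,\|\,Q\bigr),
\qquad
\Risk_n(\Pi,\A)=\inf_{\hat Q}\sup_{\pi\in\Pi}\E\,\KL(\A\circ\pi\,\|\,\hat Q).
\]
Here $Q$ is any joint law of $n$ outputs, and $\hat Q$ is any estimator based on $n$ samples from $\A\circ\pi$.

\begin{corollary}\label{cor:minimax}
Let $\Pi\subset\calP(\R_+)$ be any nonempty Borel class with $\sup_{\pi\in\Pi}\int x^r\,d\pi\le M$. With the notation of Theorem~\ref{thm:mi},
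\begin{equation}\label{eq:red}
\Red_n(\Pi,\B)\le(1+C/\ell)\,\Red_n(\Pi,\A)+C_r\,\ell^{15}.
\end{equation}
Moreover, for fixed $\Pi$, $0<\alpha<1$ and $\nu\in\R$, the sequence $n^{\alpha}(\log n)^{\nu}\,\Risk_n(\Pi,\Poi)$ is bounded if and only if $n^{\alpha}(\log n)^{\nu}\,\Risk_n(\Pi,\G)$ is bounded.
\end{corollary}

Thus the two redundancies have the same leading constant as soon as one of them is much larger than $\ell^{15}$. Polynomial rates of estimation transfer together with their logarithmic factors.

\begin{IEEEproof}
The redundancy--capacity theorem~\cite{Hau97} states that $\Red_n(\Pi,\A)=\sup I(\Theta;A^n)$, the supremum being over random elements $\Theta$ of $\Pi$. So \eqref{eq:red} follows from Theorem~\ref{thm:mi}. For either channel, as in~\cite{YB99},
\[
(n+1)\,\Risk_n\le\Red_{n+1}\le\sum_{k=0}^n\Risk_k .
\]
For the first inequality, average the $n+1$ predictive laws of $Q$ and use the chain rule and convexity. For the second, use the estimators as predictive laws. Also $\Risk_k\le\Risk_0=\Red_1$, which is finite by \eqref{eq:crude} below. If $\Risk_n(\Pi,\A)$ is of order at most $n^{-\alpha}(\log n)^{-\nu}$, then $\Red_n(\Pi,\A)$ is of order at most $n^{1-\alpha}(\log n)^{-\nu}$. By \eqref{eq:red} so is $\Red_n(\Pi,\B)$, and the bound on $\Risk_n(\Pi,\B)$ follows.
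\end{IEEEproof}

\section{Hermite-analytic preliminaries}

Let $\psi_0,\psi_1,\dots$ be the Hermite functions. They form an orthonormal basis of $L^2(\R)$, with generating function
\begin{equation}\label{eq:gen}
\sum_{k\ge0}\psi_k(w)\frac{\alpha^k}{\sqrt{k!}}=\pi^{-1/4}\exp\Bigl(-\frac{w^2}2+\sqrt2\,\alpha w-\frac{\alpha^2}2\Bigr).
\end{equation}
With $\calH=-\frac{d^2}{dw^2}+w^2$, they satisfy (see~\cite[Ch.~1]{Tha93})
\[
\calH\psi_k=(2k+1)\psi_k,\qquad
\hat\psi_{2y}=(-1)^y\sqrt{2\pi}\,\psi_{2y},\qquad
\int w^2\psi_k^2=\int(\psi_k')^2=k+\tfrac12 .
\]
For integers $y\ge0$ and $0<\eta<1$, put
\[
s_y=\sqrt{4y+1},\qquad
\beta_y=2\pi\psi_{2y}(0)^2=2\sqrt\pi\binom{2y}{y}4^{-y},\qquad
K_y=\frac{\psi_{2y}}{\sqrt{\beta_y}},\qquad
K_{y,\eta}=K_y*\varphi_\eta .
\]
Then $\int K_y=1$ and $\calH K_y=s_y^2K_y$. By Stirling's formula, $\beta_y\asymp s_{y+1}-s_y\asymp1/s_y$, and for $y\ge1$
\begin{equation}\label{eq:beta}
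\beta_y/2=(1+O(1/y))\,y^{-1/2}=(1+O(1/y))\,(s_{y+1}-s_y).
\end{equation}
Let $p_x(y)=e^{-x}x^y/y!$. Let $g^v_x(w)=\frac12[\varphi_v(w-2\sqrt x)+\varphi_v(w+2\sqrt x)]$ be the output density of $\G_v$, and let $g_x=g^1_x$. Channels act on finite signed measures by linearity.

\begin{lemma}\label{lmm:identity}
For every $x\ge0$ we have $g_x=\sum_yp_x(y)K_y$ in $L^2(\R)$. For $0<\eta<1$,
\begin{equation}\label{eq:intertwine}
g_x^{1+\eta}=\sum_yp_x(y)K_{y,\eta},
\qquad
p_x(y)=\beta_y\langle K_y,g_x\rangle=\beta_y\langle K_{y,\eta},g_x^{1-\eta}\rangle .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Average \eqref{eq:gen} over $\alpha=\pm\sqrt{2x}$ and multiply by $(4\pi)^{-1/4}e^{-x}$. The right side becomes $g_x(w)$. The coefficient of $\psi_{2y}$ becomes $(4\pi)^{-1/4}e^{-x}(2x)^y/\sqrt{(2y)!}=p_x(y)/\sqrt{\beta_y}$, and these coefficients are square summable. Convolving with $\varphi_\eta$ gives the first identity in \eqref{eq:intertwine}. Orthonormality and $g_x=\varphi_\eta*g_x^{1-\eta}$ give the second.
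\end{IEEEproof}

In the limit $\eta=1$ the kernel $K_{y,\eta}$ is nonnegative, and the first identity is the familiar Poisson representation of the noncentral $\chi^2$ law. We need $\eta$ close to $0$, where the kernel oscillates.

One elementary estimate controls the oscillation. Fix $y$ and write $s=s_y$ and $h=\hat K_y=(-1)^y\sqrt{2\pi}K_y$. Then
\begin{equation}\label{eq:ode}
h''+(s^2-\xi^2)h=0,\qquad h(0)=1,\qquad h'(0)=0,\qquad \|h\|_2^2=2\pi/\beta_y\asymp s .
\end{equation}
The function $(s^2-\xi^2)h^2+(h')^2$ has derivative $-2\xi h^2$, so it is largest at $\xi=0$ (Sonin's argument). Hence
\begin{equation}\label{eq:bulk}
|h(\xi)|\le2\quad\text{and}\quad|h'(\xi)|\le s\qquad\text{for }\xi^2\le\tfrac34s^2 .
\end{equation}
Outside this range we use $\|h'\|_2^2=\frac{s^2}2\|h\|_2^2$. For all $t>0$ this gives
\begin{equation}\label{eq:weighted}
\int e^{-t\xi^2}\bigl(h^2+s^{-2}(h')^2\bigr)\,d\xi\lesssim t^{-1/2}+s\,e^{-3ts^2/4}\lesssim t^{-1/2}.
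\end{equation}
Since $\hat K_{y,\eta}=e^{-\eta\xi^2/2}h$, Plancherel's theorem, Fourier inversion and Cauchy--Schwarz yield, uniformly in $y$,
\begin{equation}\label{eq:norms}
\|K_{y,\eta}\|_2\lesssim\eta^{-1/4},\qquad\|K_{y,\eta}\|_\infty\lesssim\eta^{-1/2}.
\end{equation}

We will also use the Carlson--Beurling inequality, which is Cauchy--Schwarz with the weight $1+w^2$:
\begin{equation}\label{eq:carlson}
\|f\|_1\lesssim\|\hat f\|_2+\|\hat f'\|_2 .
\end{equation}
Fix a smooth even cutoff $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The next lemma, proved in the Appendix, removes a small amount of Gaussian noise with an exponentially small error.

\begin{lemma}\label{lmm:deconv}
Let $R\ge2$, $0\le\tau\le R$ and $0<\eta\le R^{-2}$. There is an even signed measure $D$ on $\R$ such that
\[
\int e^{\tau|w|}\,d|D-\delta_0|(w)\lesssim\eta R^2,
\qquad
\sup_{1\le v\le2}\|D*\varphi_v-\varphi_{v-\eta}\|_1\lesssim\exp\Bigl(-\frac{R^2}{32(1+\tau^2)}\Bigr).
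\]
\end{lemma}

\section{Proof of Theorem~\ref{thm:tv}}\label{sec:tv}

The key point is that both kernels in \eqref{eq:intertwine} have mass $O(\eta^{-1/2})$, uniformly over the whole half-line.

\begin{lemma}\label{lmm:mass}
For $0<\eta<1$,
\[
\sup_{y}\int|K_{y,\eta}(w)|\,dw\lesssim\eta^{-1/2},
\qquad
\sup_{w}\sum_y\beta_y|K_{y,\eta}(w)|\lesssim\eta^{-1/2}.
\]
\end{lemma}

\begin{IEEEproof}
For $u\ge0$ define
\[
\Lambda_u=\eta^{-1}+u\sqrt\eta,\qquad V_u(z)=1+\frac{(z^2-u^2)^2}{\Lambda_u^2}.
\]
We claim that
\begin{equation}\label{eq:V}
\int\frac{dz}{V_u(z)}\lesssim\eta^{-1/2},\qquad\sum_y\frac{\beta_y}{V_u(s_y)}\lesssim\eta^{-1/2}.
\end{equation}
For $z\ge0$ we have $|z^2-u^2|\ge\max\{(z-u)^2,u|z-u|\}$. So the integral is $\lesssim\min\{\sqrt{\Lambda_u},\Lambda_u/u\}$. The first term is $\lesssim\eta^{-1/2}$ if $u\le\eta^{-1/2}$, and the second is $\lesssim\eta^{-1/2}$ otherwise. On $[s_y,s_{y+1}]$ the quantity $z^2$ varies by $4\le4\Lambda_u$, so $V_u(z)\asymp V_u(s_y)$ there. As $\beta_y\asymp s_{y+1}-s_y$, the sum is at most a constant times the integral. This proves \eqref{eq:V}.

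For the first bound, take $u=s=s_y$. By \eqref{eq:ode}, the Fourier transform of $(w^2-s^2)K_{y,\eta}(w)$ is
\[
-\Bigl(\frac{d^2}{d\xi^2}+s^2\Bigr)\bigl(e^{-\eta\xi^2/2}h\bigr)
=-e^{-\eta\xi^2/2}\Bigl[\bigl((1+\eta^2)\xi^2-\eta\bigr)h-2\eta\xi h'\Bigr].
\]
We have $|\xi|^je^{-\eta\xi^2/4}\lesssim\eta^{-j/2}$ for $j=1,2$. So by \eqref{eq:weighted} this function has $L^2$ norm $\lesssim(\eta^{-1}+s\sqrt\eta)\eta^{-1/4}=\Lambda_s\eta^{-1/4}$. Together with \eqref{eq:norms}, this gives $\int V_sK_{y,\eta}^2\lesssim\eta^{-1/2}$. Cauchy--Schwarz and \eqref{eq:V} now give $\|K_{y,\eta}\|_1\lesssim\eta^{-1/2}$.

For the second bound, fix $w$, take $u=|w|$ and let $f=\varphi_\eta(\cdot-w)$. Then $\beta_yK_{y,\eta}(w)=\sqrt{\beta_y}\,\langle f,\psi_{2y}\rangle$ and $\|f\|_2\lesssim\eta^{-1/4}$. Moreover,
\[
\bigl((\calH-u^2)f\bigr)(w+z)=-\varphi_\eta''(z)+(2wz+z^2)\varphi_\eta(z),
\]
which has $L^2$ norm $\lesssim\Lambda_u\eta^{-1/4}$. By Bessel's inequality,
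\[
\sum_yV_u(s_y)\langle f,\psi_{2y}\rangle^2\le\|f\|_2^2+\Lambda_u^{-2}\|(\calH-u^2)f\|_2^2\lesssim\eta^{-1/2}.
\]
Cauchy--Schwarz and \eqref{eq:V} finish the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tv}, upper bounds]
Let $\Delta=\pi_1-\pi_2$ and $\eta=1/(32\log(e/\epsilon))$. Integrate \eqref{eq:intertwine} against $\Delta$. Fubini's theorem applies by \eqref{eq:norms}, and Lemma~\ref{lmm:mass} gives
\begin{equation}\label{eq:lip}
\|\G_{1+\eta}\circ\Delta\|_1\lesssim\eta^{-1/2}\|\Poi\circ\Delta\|_1,
\qquad
\|\Poi\circ\Delta\|_1\lesssim\eta^{-1/2}\|\G_{1-\eta}\circ\Delta\|_1 .
\end{equation}
Apply Lemma~\ref{lmm:deconv} with $\tau=0$ and $R=\eta^{-1/2}$. Since $\|\Delta\|_1\le2$, for $1\le v\le2$ we get
\begin{equation}\label{eq:sharpen}
\|\G_{v-\eta}\circ\Delta\|_1\le\|D\|_1\|\G_v\circ\Delta\|_1+2\|D*\varphi_v-\varphi_{v-\eta}\|_1
\lesssim\|\G_v\circ\Delta\|_1+\epsilon .
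\end{equation}
If $\A=\Poi$, combine the first bound in \eqref{eq:lip} with \eqref{eq:sharpen} for $v=1+\eta$. If $\A=\G$, combine the second with \eqref{eq:sharpen} for $v=1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:tv}, lower bounds]
Let $f$ be real and even, with $\hat f$ smooth, supported in $[-R,R]$, and $\hat f(0)=0$. Define $m$ by $\hat m=e^{\xi^2/2}\hat f$, and let $\Delta$ be the image of $m(u)\,du$ under $u\mapsto u^2/4$. Then $\Delta(\R_+)=0$. By \eqref{eq:intertwine} and \eqref{eq:carlson},
\begin{equation}\label{eq:construct}
\G\circ\Delta=f,\qquad(\Poi\circ\Delta)(y)=\beta_y\langle K_y,f\rangle,\qquad
\|\Delta\|_1\lesssim(1+R)e^{R^2/2}\bigl(\|\hat f\|_2+\|\hat f'\|_2\bigr).
\end{equation}
Put $t=2\epsilon/\|\A\circ\Delta\|_1$. If $t\|\Delta\|_1\le2$, then $t\Delta^\pm+(1-t\|\Delta\|_1/2)\delta_0$ are two priors with difference $t\Delta$, at distance $\epsilon$ over $\A$. It therefore suffices to find $f$ with
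\[
\|\A\circ\Delta\|_1\asymp1,\qquad\|\B\circ\Delta\|_1\gtrsim\sqrt{\log(1/\epsilon)},\qquad\|\Delta\|_1=o(1/\epsilon).
\]

\emph{Case $\A=\G$.} Fix a nonzero smooth $\chi_0\ge0$ with compact support in $(0,1)$. Take $\hat f(\xi)=\chi_0(|\xi|/R)$ with $R^2=\log(1/\epsilon)$. By scaling, $\|f\|_1\asymp1$ and $f(0)\asymp R$. By \eqref{eq:construct}, $\|\Delta\|_1=o(1/\epsilon)$. Since $\sum_y(-1)^yp_x(y)=e^{-2x}=\sqrt{2\pi}\,g_x(0)$, we obtain $\|\Poi\circ\Delta\|_1\ge\sqrt{2\pi}f(0)\gtrsim R$.

\emph{Case $\A=\Poi$.} Take $y=\lfloor\frac1{40}\log(1/\epsilon)\rfloor$, $R=8\sqrt y$ and $\hat f(\xi)=(\hat K_y-\hat K_0)(\xi)\,\chi(2\xi/R)$. For small $\epsilon$, \eqref{eq:construct} gives $\|\Delta\|_1\le e^{33y}=o(1/\epsilon)$. Let $\rho=K_y-K_0-f$, so that $\hat\rho$ vanishes on $|\xi|\le4\sqrt y$. Mehler's formula~\cite{Tha93} gives $\sum_k2^{-k}\psi_k(\xi)^2=(3\pi/4)^{-1/2}e^{-\xi^2/3}$. Hence
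\[
|\psi_k(\xi)|\le2^ye^{-\xi^2/6}\le e^{-y/2}e^{-\xi^2/12}\qquad\text{for }k\le2y,\ |\xi|\ge4\sqrt y .
\]
We have $\psi_k'=\sqrt{2k}\,\psi_{k-1}-\xi\psi_k$ and $\psi_k''=(\xi^2-2k-1)\psi_k$. So $\hat\rho$ and its first two derivatives are bounded by $y^C(1+\xi^2)e^{-y/2-\xi^2/12}$. Therefore $\|\rho\|_1\to0$ and $\|\calH\rho\|_2\to0$ as $y\to\infty$. Now
\[
(\Poi\circ\Delta)(j)=\mathbf 1_{\{j=y\}}-\mathbf 1_{\{j=0\}}-\sqrt{\beta_j}\langle\rho,\psi_{2j}\rangle,
\qquad
\sum_j\sqrt{\beta_j}\,|\langle\rho,\psi_{2j}\rangle|\le\Bigl(\sum_j\frac{\beta_j}{s_j^4}\Bigr)^{1/2}\|\calH\rho\|_2,
\]
so $\|\Poi\circ\Delta\|_1=2+o(1)$. On the other hand, $\int\xi^2h^2=\frac12s_y^2\|h\|_2^2$. By Markov's inequality, a third of $\|h\|_2^2$ comes from the range in \eqref{eq:bulk}, where $|h|\le2$. Thus $\|K_y\|_1\gtrsim\|h\|_2^2\asymp s_y$, and $\|\G\circ\Delta\|_1\ge\|K_y\|_1-1-o(1)\gtrsim\sqrt y$.
\end{IEEEproof}

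To justify Remark~\ref{rem:variance}, use the same construction with $\hat m(\xi)=\chi_0(|\xi|-R)$ and let $R\to\infty$. Then $\|\Delta\|_1\lesssim1$, so a fixed multiple of $\Delta$ is a difference of priors. For fixed $v$, \eqref{eq:carlson} and $\|f\|_1\ge\|\hat f\|_\infty$ give $\|\G_v\circ\Delta\|_1=e^{-(v+o(1))R^2/2}$. Theorem~\ref{thm:tv} then gives $\|\Poi\circ\Delta\|_1=e^{-(1+o(1))R^2/2}$.

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

For large $y$ the kernel $K_{y,\eta}$ is localized and almost positive. The following bound is proved in the Appendix.

\begin{lemma}\label{lmm:envelope}
If $0<\eta\le\frac14$ and $y\ge\eta^{-3}$, then $|K_{y,\eta}(w)|\le\frac12[\omega(w-s_y)+\omega(w+s_y)]$ for all $w$, where
\[
\omega(z)=\varphi_\eta(z)+C(\eta^3y)^{-1/4}\,\eta^{-1/2}e^{-|z|/(4\sqrt\eta)} .
\]
\end{lemma}

To treat both directions at once, we place both outputs on the real line. Replace the Poisson output $y$ by $\pm s_y$ with an independent uniform sign. This changes no divergence and no mutual information. Let $\mu_\Poi$ give mass $\beta_y/2$ to each of $\pm s_y$, and let $\mu_\G$ be Lebesgue measure. Write $a_x,b_x$ for the output densities of $\A,\B$ with respect to $\mu_\A,\mu_\B$, and $a_\pi,b_\pi$ for their mixtures. The Poisson density at $\pm s_y$ is $p_x(y)/\beta_y\le p_y(y)/\beta_y$. So all these densities are bounded by an absolute constant.

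Let $L\ge L_0$, where $L_0$ is a large absolute constant. Call an output $z$ \emph{high} if $|z|\ge2L^7$, and \emph{low} otherwise. With $u=2\sqrt x$, both channels satisfy
\begin{align}
&\int_{||z|-u|>4\sqrt L}a_x\,d\mu_\A\le2e^{-2L},\label{eq:tail}\\
&a_x(z)=\bigl(1+O(1/L)\bigr)\tfrac12\varphi(|z|-u)\qquad\text{if }u\ge\tfrac32L^7\text{ and }||z|-u|\le8\sqrt L.\label{eq:lclt}
\end{align}
For $\G$ both facts are immediate. For $\Poi$, \eqref{eq:tail} follows from $0\le s_y-2\sqrt y\le1$ and the Chernoff bound $\mathbb P(|\sqrt Y-\sqrt x|\ge t)\le2e^{-t^2}$. The estimate \eqref{eq:lclt} follows from Stirling's formula, \eqref{eq:beta}, $s_y-2\sqrt y=O(y^{-1/2})$, and the expansion
\[
x-y+y\log(y/x)=2(\sqrt x-\sqrt y)^2+O\bigl(|\sqrt x-\sqrt y|^3/\sqrt y\bigr).
\]

For a kernel $T(z,z')$ write $Ta(z')=\int T(z,z')a(z)\,\mu_\A(dz)$, and define $|T|a$ in the same way with $|T(z,z')|$.

\begin{lemma}\label{lmm:kernel}
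There are a real kernel $T$ and a number $\kappa=1+C/L$ such that $\int|T(z,z')|\,\mu_\B(dz')\le\kappa$ for all $z$, and for all $\pi\in\calP(\R_+)$,
\begin{equation}\label{eq:kernel}
\int_\high|Ta_\pi-b_\pi|\,d\mu_\B\lesssim e^{-L},
\qquad
\int_\high\bigl(|T|a_\pi-\kappa b_\pi\bigr)_+\,d\mu_\B\lesssim e^{-L}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Take $D$ from Lemma~\ref{lmm:deconv} with $\eta=L^{-3}$, $\tau=8\sqrt L$ and $R=65L$. Then
\begin{equation}\label{eq:D}
\int e^{\tau|w|}\,d|D|\le1+C/L,\qquad\|D*\varphi_v-\varphi_{v-\eta}\|_1\lesssim e^{-2L}\quad(1\le v\le2).
\end{equation}
Set $J(\pm s_y,w)=(D*K_{y,\eta})(w)$ if $s_y\ge L^7$, and $J(\pm s_y,w)=0$ otherwise. Let $T=J$ if $\A=\Poi$, and let $T$ be the transpose of $J$ if $\A=\G$.

We first show that for all $z$ and $z'$,
\begin{equation}\label{eq:schur}
\int|T(z,z')|e^{\tau||z|-|z'||}\mu_\B(dz')\le1+\frac CL,\qquad
\int|T(z,z')|e^{\tau||z|-|z'||}\mu_\A(dz)\le1+\frac CL .
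\end{equation}
If $s_y\ge L^7$, then $\eta^3y\gtrsim L^5$. So Lemma~\ref{lmm:envelope} holds for all these $y$ with a single function $\omega$, in which $(\eta^3y)^{-1/4}$ is replaced by $1/L$. Let $F(z)=\omega(z)e^{\tau|z|}$. Since $\tau\sqrt\eta=8/L$, we have $\int F\le1+C/L$ and $\int|F'|\lesssim L^{3/2}$.

Consider the integral of a translate of $F$ against $\mu_\Poi$ over $\{|z|\ge L^7\}$. By \eqref{eq:beta} it is a Riemann sum of mesh $O(L^{-7})$, up to a factor $1+O(L^{-14})$. So it too is at most $1+C/L$. Finally, let $\tilde F=(e^{\tau|\cdot|}|D|)*F$. The triangle inequality gives
\[
|J(s,w)|e^{\tau||s|-|w||}\le\tfrac12[\tilde F(w-s)+\tilde F(w+s)].
\]
With \eqref{eq:D}, this proves \eqref{eq:schur}, and in particular the mass bound.

By convexity it suffices to prove \eqref{eq:kernel} for $\pi=\delta_x$. Let $u=2\sqrt x$, $U=\{z:||z|-u|\le\tau/2\}$ and $U'=\{z:||z|-u|\le\tau\}$. By \eqref{eq:tail} and \eqref{eq:schur}, the function $|T|(a_x\mathbf 1_{U^c})$ has total mass $\lesssim e^{-2L}$. By \eqref{eq:schur}, the function $|T|(a_x\mathbf 1_U)$ has mass $\lesssim e^{-\tau^2/2}$ outside $U'$. Hence both $|T|a_x$ and $b_x$ have mass $\lesssim e^{-2L}$ outside $U'$. If $u<\frac32L^7$, then $U'$ contains no high output and \eqref{eq:kernel} follows.

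Now let $u\ge\frac32L^7$. For $z\in U$ and $z'\in U'$ we have $\varphi(|z|-u)\le\varphi(|z'|-u)e^{\tau||z|-|z'||}$. So \eqref{eq:lclt} and \eqref{eq:schur} give $|T|(a_x\mathbf 1_U)\le(1+C/L)b_x$ on $U'$. This proves the second bound in \eqref{eq:kernel}.

For the first bound we use \eqref{eq:intertwine}. If $\A=\Poi$, then
\[
Ta_x-b_x=\bigl(D*g_x^{1+\eta}-g_x\bigr)-\sum_{y:\,s_y<L^7}p_x(y)\,D*K_{y,\eta}.
\]
If $\A=\G$, then for high $s_y$
\[
(Ta_x-b_x)(\pm s_y)=\langle K_{y,\eta},D*g_x-g_x^{1-\eta}\rangle .
\]
By \eqref{eq:D}, \eqref{eq:tail} and Lemma~\ref{lmm:mass}, the integral in \eqref{eq:kernel} is $\lesssim\eta^{-1/2}e^{-2L}\lesssim e^{-L}$ in both cases.
\end{IEEEproof}

Although $T$ is signed, it obeys an approximate data-processing inequality for the divergences built from
\[
f_t(p,q)=\frac{(p-q)^2}{tp+(1-t)q}\le\frac{|p-q|}{t(1-t)},\qquad0<t<1,
\]
with $0/0=0$. These generate the Hellinger and Kullback--Leibler divergences:
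\begin{equation}\label{eq:reps}
(\sqrt p-\sqrt q)^2=\frac2\pi\int_0^1\sqrt{t(1-t)}\,f_t(p,q)\,dt,
\qquad
p\log\frac pq-p+q=\int_0^1(1-t)f_t(p,q)\,dt .
\end{equation}
The first identity is the Stieltjes transform of the semicircle law, and the second is Taylor's formula. Reduction to quadratic divergences is a standard device for the less-noisy order; see~\cite{MP18}.

\begin{lemma}\label{lmm:ft}
For all $\pi_1,\pi_2\in\calP(\R_+)$ and $0<t<1$,
\[
\int_\high f_t(b_{\pi_1},b_{\pi_2})\,d\mu_\B\le\kappa^2\int f_t(a_{\pi_1},a_{\pi_2})\,d\mu_\A+\frac{Ce^{-L}}{t^2(1-t)^2}.
\]
\end{lemma}

\begin{IEEEproof}
Denote the left side by $S$. Put $\pi=t\pi_1+(1-t)\pi_2$ and $e_t=e^{-L}/(t(1-t))^2$. Let $k=(b_{\pi_1}-b_{\pi_2})/b_\pi$ on high outputs and $k=0$ on low ones. Then $|k|\le1/(t(1-t))$ and $\int k(b_{\pi_1}-b_{\pi_2})\,d\mu_\B=\int k^2b_\pi\,d\mu_\B=S$.

Let $\tilde k(z)=\int T(z,z')k(z')\,\mu_\B(dz')$. By Cauchy--Schwarz, $\tilde k(z)^2\le\kappa\int|T(z,z')|k(z')^2\mu_\B(dz')$. So \eqref{eq:kernel} gives
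\[
\int\tilde k\,(a_{\pi_1}-a_{\pi_2})\,d\mu_\A\ge S-Ce_t,
\qquad
\int\tilde k^2a_\pi\,d\mu_\A\le\kappa^2S+Ce_t .
\]
For every real $\zeta$ we have $f_t(p,q)\ge2\zeta(p-q)-\zeta^2(tp+(1-t)q)$. Taking $\zeta=\tilde k/\kappa^2$ and integrating yields $\int f_t(a_{\pi_1},a_{\pi_2})\,d\mu_\A\ge S/\kappa^2-Ce_t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:high}]
Define $L$ by $\lambda=4L^{14}$. If $L<L_0$, the claim holds by the choice of $C$. Otherwise $2\sqrt x\ge4L^7$ for all inputs, and by \eqref{eq:tail} low outputs have probability at most $2e^{-2L}$. Lemma~\ref{lmm:kernel} then gives
\[
\TV(\B\circ\pi_1,\B\circ\pi_2)\le\kappa\,\TV(\A\circ\pi_1,\A\circ\pi_2)+Ce^{-L}.
\]
For the Hellinger distance use \eqref{eq:reps}. Apply Lemma~\ref{lmm:ft} for $t\in[e^{-L},1-e^{-L}]$, and the bound $\int f_t\,d\mu_\B\le2/(t(1-t))$ for the other $t$. This gives
\[
H^2(\B\circ\pi_1,\B\circ\pi_2)\le\kappa^2H^2(\A\circ\pi_1,\A\circ\pi_2)+Ce^{-L/2}.
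\]
Taking square roots completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:mi}}

We keep the notation of Section~\ref{sec:high}. Lemma~\ref{lmm:ft} does not cover the low outputs, but their law has a short description.

\begin{lemma}\label{lmm:cells}
There is a Borel partition of $\calP(\R_+)$ into at most $\exp(CL^{15})$ cells such that $\int_\low|b_\pi-b_{\pi'}|\,d\mu_\B\le e^{-L}$ whenever $\pi$ and $\pi'$ lie in the same cell.
\end{lemma}

\begin{IEEEproof}
If $\B=\Poi$, at most $2L^{14}$ values of $y$ are low. Round their probabilities to a grid of mesh $e^{-L}/(2L^{14})$.

If $\B=\G$, then $|b_\pi^{(j)}|\le\|\varphi^{(j)}\|_\infty\le\E|Z|^j\le j!$, so all Taylor coefficients of $b_\pi$ lie in $[-1,1]$. At each of the $O(L^7)$ integers within distance $\frac12$ of a low output, round the first $\lceil3L\rceil$ coefficients to a grid of mesh $e^{-2L}$. This gives at most $\exp(CL^9)$ cells. Within a cell, $b_\pi$ is determined on low outputs up to a uniform error $O(e^{-2L})$.
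\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:mi}]
Take $L=L_0+4\ell/r$. We may assume that $A^n$ and $B^n$ are independent given $\Theta$.

\emph{One observation.} Let $m=1+\E\int x^r\,\Theta(dx)$, and let $\bar b=\E b_\Theta$ be the output density of the mean prior. By \eqref{eq:reps},
\[
I(\Theta;B_1)=\int_0^1\Phi_\B(t)\,dt,\qquad\Phi_\B(t)=(1-t)\,\E\int f_t(b_\Theta,\bar b)\,d\mu_\B ,
\]
and likewise for $\A$. Pointwise, $(1-t)\E f_t(b_\Theta,\bar b)$ is at most $\E b_\Theta^2/\bar b\lesssim1$. It is also at most $2\bar b/t$. It is therefore $\lesssim(\bar b/t)^{1/(1+r)}$. Given the input $x$, the output of either channel has second moment $4x+1$. By the inequalities of H\"older and Jensen,
\begin{equation}\label{eq:crude}
\Phi_\B(t)\lesssim t^{-\frac1{1+r}}\Bigl(\int(1+z^2)^r\,\bar b\,d\mu_\B\Bigr)^{\frac1{1+r}}\Bigl(\int\frac{d\mu_\B}{1+z^2}\Bigr)^{\frac r{1+r}}\lesssim m\,t^{-\frac1{1+r}} .
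\end{equation}
In particular $I(\Theta;B_1)\le C_rm$, and all mutual informations below are finite.

Suppose now that $\Theta$ takes values in one cell of Lemma~\ref{lmm:cells}. Then $\int_\low|b_\Theta-\bar b|\,d\mu_\B\le e^{-L}$, so the low outputs contribute at most $e^{-L}/t$ to $\Phi_\B(t)$. By Lemma~\ref{lmm:ft},
\[
\Phi_\B(t)\le\kappa^2\Phi_\A(t)+\frac{Ce^{-L}}{t^2(1-t)^2}.
\]
Use this for $t\in[e^{-L/2},1-e^{-L/2}]$, and use \eqref{eq:crude} for the other $t$. We obtain
\begin{equation}\label{eq:single}
I(\Theta;B_1)\le\kappa^2I(\Theta;A_1)+C_r\,m\,e^{-rL/4}.
\end{equation}

\emph{Many observations.} We absorb the factor $\kappa^2$ into an erasure channel, in the manner of~\cite{PW17}. Let $\Theta$ be general again, and let $\Xi$ be the cell containing it. Let $B_i'$ be $B_i$, erased independently with probability $1-\kappa^{-2}$. Put
\[
\mathcal V_i=(\Xi,B_1',\dots,B_{i-1}',A_{i+1},\dots,A_n).
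\]
Apply \eqref{eq:single} to the conditional law of $\Theta$ given $\mathcal V_i$, and average. The conditional value of $m$ has mean at most $2M$, and $e^{-rL/4}\le1/(nM)$. Hence
\[
I(\Theta;B_i'\mid\mathcal V_i)=\kappa^{-2}I(\Theta;B_i\mid\mathcal V_i)\le I(\Theta;A_i\mid\mathcal V_i)+C_r/n .
\]
Replacing one coordinate at a time and using the chain rule,
\[
I(\Theta;B_1',\dots,B_n'\mid\Xi)-I(\Theta;A^n\mid\Xi)=\sum_{i=1}^n\bigl[I(\Theta;B_i'\mid\mathcal V_i)-I(\Theta;A_i\mid\mathcal V_i)\bigr]\le C_r .
\]
The $B_i$ are i.i.d.\ given $\Theta$, so $j\mapsto I(\Theta;B^j\mid\Xi)$ is concave and vanishes at $0$. For $j\le n$ it is thus at least $\frac jnI(\Theta;B^n\mid\Xi)$. Averaging over the number of unerased samples gives $I(\Theta;B_1',\dots,B_n'\mid\Xi)\ge\kappa^{-2}I(\Theta;B^n\mid\Xi)$.

Finally, $\Xi$ is a function of $\Theta$ with at most $\exp(CL^{15})$ values. Therefore
\[
I(\Theta;B^n)\le CL^{15}+I(\Theta;B^n\mid\Xi)\le CL^{15}+\kappa^2\bigl(I(\Theta;A^n\mid\Xi)+C_r\bigr),
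\]
and $I(\Theta;A^n\mid\Xi)\le I(\Theta;A^n)$. Since $\ell\le L\le C_r\ell$, the theorem follows.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{TP23}
A.~Teh and Y.~Polyanskiy, ``Comparing Poisson and Gaussian channels (extended),'' arXiv:2306.16735, 2023.

\bibitem{LH24}
K.~Lim and F.~Han, ``Smoothed NPMLEs in nonparametric Poisson mixtures and beyond,'' arXiv:2406.08808, 2024.

\bibitem{Ans48}
F.~J. Anscombe, ``The transformation of Poisson, binomial and negative-binomial data,'' \emph{Biometrika}, vol.~35, pp. 246--254, 1948.

\bibitem{BCLZ04}
L.~D. Brown, A.~V. Carter, M.~G. Low, and C.-H. Zhang, ``Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift,'' \emph{Ann. Statist.}, vol.~32, no.~5, pp. 2074--2097, 2004.

\bibitem{Oui21}
F.~Ouimet, ``On the Le Cam distance between Poisson and Gaussian experiments and the asymptotic properties of Szasz estimators,'' arXiv:2010.05146, 2020.

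\bibitem{Zha09}
C.-H. Zhang, ``Generalized maximum likelihood estimation of normal mixture densities,'' \emph{Statist. Sinica}, vol.~19, pp. 1297--1318, 2009.

\bibitem{KG22}
A.~K.~H. Kim and A.~Guntuboyina, ``Minimax bounds for estimating multivariate Gaussian location mixtures,'' \emph{Electron. J. Stat.}, vol.~16, no.~1, pp. 1461--1484, 2022.

\bibitem{SW22}
Y.~Shen and Y.~Wu, ``Poisson empirical Bayes estimation: When does $g$-modeling beat $f$-modeling in theory (and in practice)?'' arXiv:2211.12692, 2022.

\bibitem{HMQ26}
Y.~Han, U.~Mart\'inez Le\'on, and J.~Qian, ``Local statistical adaptation of the nonparametric maximum likelihood estimator in mixture models,'' arXiv:2612.29396, 2026.

\bibitem{Bar61}
V.~Bargmann, ``On a Hilbert space of analytic functions and an associated integral transform, Part I,'' \emph{Comm. Pure Appl. Math.}, vol.~14, pp. 187--214, 1961.

\bibitem{LBP24}
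M.~Lou, G.~Bresler, and A.~Pananjady, ``Computationally efficient reductions between some statistical models,'' arXiv:2402.07717, 2024.

\bibitem{Hau97}
D.~Haussler, ``A general minimax result for relative entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~4, pp. 1276--1280, 1997.

\bibitem{YB99}
Y.~Yang and A.~Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol.~27, no.~5, pp. 1564--1599, 1999.

\bibitem{Tha93}
S.~Thangavelu, \emph{Lectures on Hermite and Laguerre Expansions}. Princeton University Press, 1993.

\bibitem{MP18}
A.~Makur and Y.~Polyanskiy, ``Comparison of channels: Criteria for domination by a symmetric channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~8, pp. 5704--5725, 2018.

\bibitem{PW17}
Y.~Polyanskiy and Y.~Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' in \emph{Convexity and Concentration}. Springer, 2017, pp. 211--249.

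\end{thebibliography}

\appendices
\section{Proofs of auxiliary lemmas}

\begin{IEEEproof}[Proof of Lemma~\ref{lmm:deconv}]
The norm $\|\nu\|_{(\tau)}=\int e^{\tau|w|}\,d|\nu|$ is submultiplicative under convolution. Define an even function $m$ by $\hat m(\xi)=\xi^2\chi(\xi/R)$. By scaling, $\|m\|_1\lesssim R^2$. Let
\[
\Gamma=\tfrac12\bigl(m(w)e^{-\tau^2w^2/2}\,dw-\tau^2\delta_0\bigr),\qquad
D_t=\sum_{j\ge0}\frac{t^j}{j!}\Gamma^{*j},\qquad D=D_\eta .
\]
Since $e^{\tau|w|-\tau^2w^2/2}\le e^{1/2}$ and $\tau\le R$, we have $\|\Gamma\|_{(\tau)}\lesssim R^2$. So $\|D_t-\delta_0\|_{(\tau)}\le e^{CtR^2}-1\lesssim\eta R^2$ for $0\le t\le\eta$. This proves the first claim.

Write $\zeta=\xi+\tau Z$ and $q=1+\tau^2$. Then
\[
\hat\Gamma(\xi)=\tfrac12\bigl(\E\,\hat m(\zeta)-\tau^2\bigr)=\tfrac12\bigl(\xi^2-\rho(\xi)\bigr),\qquad
\rho(\xi)=\E\bigl[\zeta^2(1-\chi(\zeta/R))\bigr].
\]
Since $\zeta^2\le q(\xi^2+Z^2)$,
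\[
|\rho(\xi)|+|\rho'(\xi)|\lesssim\E\bigl[(1+\zeta^2)\mathbf 1_{\{|\zeta|\ge R\}}\bigr]
\lesssim q\,e^{-R^2/(32q)}\,\E e^{\zeta^2/(16q)}\lesssim q\,e^{-R^2/(32q)}e^{\xi^2/16}.
\]
For $\frac12\le v'\le2$, the function $\Gamma*\varphi_{v'}+\frac12\varphi_{v'}''$ has Fourier transform $-\frac12\rho(\xi)e^{-v'\xi^2/2}$. By \eqref{eq:carlson}, its $L^1$ norm is $\lesssim qe^{-R^2/(32q)}$. Differentiating $D_t*\varphi_{v-\eta+t}$ in $t$ and using the heat equation gives
\[
D*\varphi_v-\varphi_{v-\eta}=\int_0^\eta D_t*\bigl(\Gamma*\varphi_{v-\eta+t}+\tfrac12\varphi_{v-\eta+t}''\bigr)\,dt .
\]
The second claim follows, because $\|D_t\|_1\lesssim1$ and $\eta q\le2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lmm:envelope}]
Let $s=s_y$ and $N(w)=\frac12[\varphi_\eta(w-s)+\varphi_\eta(w+s)]$. We bound $K_{y,\eta}-N$ in two ways.

\emph{A uniform bound.} By \eqref{eq:ode} and variation of constants,
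\[
h(\xi)-\cos(s\xi)=\frac1s\int_0^\xi\sin(s(\xi-\zeta))\,\zeta^2h(\zeta)\,d\zeta .
\]
Cauchy--Schwarz and \eqref{eq:weighted} with $t=\xi^{-2}$ give $\int_0^{|\xi|}|h|\lesssim|\xi|$. Hence $|h(\xi)-\cos(s\xi)|\lesssim|\xi|^3/s$ for all $\xi$. Since $\hat N=e^{-\eta\xi^2/2}\cos(s\xi)$, Fourier inversion gives
\begin{equation}\label{eq:unif}
\|K_{y,\eta}-N\|_\infty\lesssim\eta^{-2}/s\lesssim\eta^{-1/2}(\eta^3y)^{-1/2}.
\end{equation}

\emph{A decay bound.} Convolve \eqref{eq:gen} with $\varphi_\eta$ and evaluate at $w=z\sqrt{1-\eta^2}$. The result is $(1+\eta)^{-1/2}e^{\eta z^2/2}$ times the right side of \eqref{eq:gen}, taken at the point $z$ with parameter $\alpha\sqrt{(1-\eta)/(1+\eta)}$. Comparing coefficients of $\alpha^{2y}$ gives, for all $0<\eta<1$,
\begin{equation}\label{eq:heat}
K_{y,\eta}\bigl(z\sqrt{1-\eta^2}\bigr)=(1+\eta)^{-1/2}\exp\Bigl(\frac{\eta z^2}2-2y\artanh\eta\Bigr)K_y(z).
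\end{equation}
Fix $w$ and let $z=w/\sqrt{1-\eta^2}$. Let $t=\pm1/(2\sqrt{\eta y})$, with the sign chosen so that $t(w^2-4y)\ge0$. Since $y\ge\eta^{-3}$, we have $|t|\le\eta/2$. Hence
\[
2y\bigl(\artanh(\eta+t)-\artanh\eta\bigr)=\frac{2yt}{1-\eta^2}+O(y\eta t^2)=\frac{2yt}{1-\eta^2}+O(1).
\]
Use \eqref{eq:heat} for $\eta$ and for $\eta+t$ with the same $z$, and then \eqref{eq:norms}:
\[
|K_{y,\eta}(w)|\lesssim\exp\Bigl(-\frac{t(w^2-4y)}{2(1-\eta^2)}\Bigr)\|K_{y,\eta+t}\|_\infty
\lesssim\eta^{-1/2}\exp\Bigl(-\frac{||w|-s|}{2\sqrt\eta}\Bigr).
\]
The last step uses $|w^2-4y|\ge2\sqrt y\,\bigl||w|-2\sqrt y\bigr|$ and $|s-2\sqrt y|\le\sqrt\eta$. The function $N$ obeys the same bound, and so does $K_{y,\eta}-N$. Taking the geometric mean with \eqref{eq:unif} gives
\[
|K_{y,\eta}(w)-N(w)|\lesssim(\eta^3y)^{-1/4}\eta^{-1/2}e^{-||w|-s|/(4\sqrt\eta)},
\]
which proves the lemma.
\end{IEEEproof}

\end{document}
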